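\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\spe}{\mathrm{sp}}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{Q-factoriality and reduction modulo $p$}
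\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex variety with rational singularities is $\Q$-factorial if and only if almost all of its reductions to positive characteristic are. More precisely, the group of Weil divisors modulo Cartier divisors specializes injectively, with cokernel killed by an integer independent of the characteristic. We prove analogous results for henselian class groups and relative Picard numbers, and deduce that steps of the Minimal Model Program reduce to steps of the Minimal Model Program. In contrast, we construct a two-dimensional unique factorization domain with rational singularities whose reductions over $\overline{\F}_p$ are almost never factorial.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper answers, for varieties with rational singularities, the question of whether $\Q$-factoriality and factoriality survive reduction modulo $p$. Many hypotheses of birational geometry are witnessed by finitely many equations, and so pass from a complex variety to almost all of its reductions. These two are conditions on \emph{all} divisors, and a reduction may carry divisors that do not come from characteristic zero. For a K3 surface of odd Picard number this happens at almost every prime. We show that the new divisors do not affect $\Q$-factoriality, and that they can destroy factoriality at almost every prime.

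Varieties are irreducible and quasi-projective. A \emph{model} of a complex variety $X$ is a scheme $\cX$ of finite type over $S=\Spec A$, where $A\subset\C$ is a finitely generated subring, with an identification $\cX\times_S\Spec\C=X$. For a geometric point $s$ of $S$ we write $X_s$ for the fiber. A statement holds \emph{for almost all $s$} if, after enlarging $A$, it holds for every geometric point of $S$. This includes the reductions over $\overline{\F}_p$ at all closed points.

\medskip
\noindent
{\bf Weil divisors modulo Cartier divisors.}
For a normal variety $X$ over an algebraically closed field, put
$$
W(X):=\Cl(X)/\Pic(X)\qquad\text{and}\qquad \sigma(X):=\dim_\Q W(X)\otimes\Q .
$$
Then $X$ is (locally) factorial when $W(X)=0$, and $\Q$-factorial when $\sigma(X)=0$. The number $\sigma(X)$ is Kawamata's $\Q$-factoriality defect \cite{Kaw88}. We work with complex varieties satisfying
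\begin{equation}\tag{$*$}\label{star}
X \text{ is normal, and } R^1\mu_*\O_Y=R^2\mu_*\O_Y=0 \text{ for a resolution } \mu\colon Y\to X.
\end{equation}
This does not depend on $\mu$, and it holds for rational singularities, hence for klt singularities. Under \eqref{star} the group $W(X)$ is finitely generated, so spreading out generators and relations gives a specialization map $\spe\colon W(X)\to W(X_s)$; see \S\ref{scn:proofA}.

In characteristic zero, Koll\'ar--Mori \cite[\S12.1]{KM92} studied $\Q$-factoriality in families with rational singularities. Park--Popa \cite{PP25} proved that $\sigma$ is constructible in projective families of this kind, by expressing it in terms of Betti numbers. Both arguments apply Hodge theory to every fiber. Our main result allows fibers of positive characteristic.

\begin{introthm}\label{thm:main}
Let $X$ be a complex variety satisfying \eqref{star}. There is an integer $N>0$ such that, for almost all $s$, the map
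$$
\spe\colon W(X)\longrightarrow W(X_s)
$$
is injective with cokernel killed by $N$. In particular, for almost all $s$:

\noindent
(i) $\sigma(X_s)=\sigma(X)$, so $X_s$ is $\Q$-factorial if and only if $X$ is.

\noindent
(ii) The Cartier indices of all $\Q$-Cartier Weil divisors on $X_s$ divide an integer independent of $s$.
\end{introthm}

No assumption is made on the global cohomology of $X$, so the ranks of $\Cl(X_s)$ and $\Pic(X_s)$ may well jump. Neither vanishing in \eqref{star} can be omitted, even for log canonical hypersurfaces; see \S\ref{scn:sharp}. Part (ii) is an arithmetic counterpart of the bound of Han--Jiang \cite{HJ25} for bounded families of varieties of klt type in characteristic zero.

By \cite[Theorem A]{PP25}, which generalizes a formula of Namikawa--Steenbrink \cite{NS95} for threefolds, a complex projective $n$-fold with rational singularities has $\sigma(X)=b_{2n-2}(X)-b_2(X)$; see also \cite{JS26}. Theorem \ref{thm:main} carries this to positive characteristic.

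\begin{introcor}\label{cor:betti}
Let $X$ be a complex projective $n$-fold with rational singularities, and fix a prime $\ell$. For almost all $s$,
$$
\sigma(X_s)=\dim H^{2n-2}(X_s,\Q_\ell)-\dim H^2(X_s,\Q_\ell).
$$
\end{introcor}

\noindent
{\bf The local defect.}
For a closed point $x$ of a normal variety $X$, let $\O^h_{X,x}$ be the henselian local ring and set
$$
\sigma^h(X;x):=\dim_\Q\Cl(\O^h_{X,x})\otimes\Q .
$$
These numbers all vanish exactly when $X$ is $\Q$-factorial locally in the \'etale topology. They too are preserved by reduction, uniformly in the point.

\begin{introthm}\label{thm:local}
Let $X$ be a complex variety satisfying \eqref{star}. On a suitable model $\cX$ there is a constructible function whose value at the image of $x$ is $\sigma^h(X_s;x)$, for every $s$ and every closed point $x\in X_s$. In particular, $X$ is \'etale locally $\Q$-factorial if and only if almost all $X_s$ are.
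\end{introthm}

\noindent
{\bf Factoriality.}
The cokernel in Theorem \ref{thm:main} need not vanish. When $X$ is factorial, it can be nonzero only in the presence of torsion in the local class groups.

\begin{introthm}\label{thm:factorial}
(i) Let $X$ be a factorial complex variety satisfying \eqref{star}. If $\Cl(\O^h_{X,x})$ is torsion-free for all closed points $x\in X$, then almost all $X_s$ are factorial.

\noindent
(ii) There is a factorial complex projective surface $X$, whose singularities are three rational double points of type $E_6$, with a model such that $X_s$ is not factorial for any $s$ lying over a closed point of $S$. The same holds for an affine open subset of $X$ whose coordinate ring is a unique factorization domain.
\end{introthm}

The minimal resolution of the surface in (ii) is a K3 surface. The mechanism is related to the vanishing of Brauer classes on reductions of K3 surfaces, studied by Frei--Hassett--V\'arilly-Alvarado \cite{FHV22}.

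\medskip
\noindent
{\bf Relative Picard numbers and the Minimal Model Program.}
For a projective morphism $Y\to Z$, let $N^1(Y/Z)$ be the quotient of $\Pic(Y)\otimes\Q$ by the classes of degree zero on all contracted curves, and let $\rho(Y/Z)$ be its dimension.

\begin{introthm}\label{thm:picard}
Let $f\colon Y\to Z$ be a projective morphism of complex varieties, where $Y$ satisfies \eqref{star} and $R^2f_*\O_Y=0$. Then $\rho(Y_s/Z_s)=\rho(Y/Z)$ for almost all $s$.
\end{introthm}

When $Y$ is smooth and $Z$ is a point this is classical, since line bundles then deform without obstruction. In general $H^2(Y,\O_Y)$ is nonzero, and line bundles on $Y_s$ need not lift; see \cite{MP12} for the jumping of Picard numbers.

\begin{introcor}\label{cor:mmp}
Let $(X,\Delta)$ be a complex projective $\Q$-factorial klt pair, with $\Delta$ a $\Q$-divisor, and let
$$
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_m
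$$
be steps of a $(K_X+\Delta)$-Minimal Model Program. For almost all $s$, the reduced pairs are $\Q$-factorial and klt, and the reduced maps are divisorial contractions and flips associated with contractions of relative Picard number one. If $X_m$ is a good minimal model or a Mori fiber space, then so is its reduction.
\end{introcor}

\noindent
{\bf Method and scope.}
The Hodge-theoretic input is the principle behind \cite[\S12.1]{KM92} and \cite{PP25}: under \eqref{star}, the part of the second cohomology of a resolution that is seen by the fibers is accounted for by divisors, through the Lefschetz $(1,1)$-theorem. We use it only over $\C$. It shows that the remaining classes restrict to zero on every fiber, and this is a statement about constructible $\ell$-adic sheaves, which spreads out. The second ingredient is a descent theorem for numerically trivial line bundles, with an exponent independent of the point and of the characteristic (Proposition \ref{prop:descent}). The method needs a generic fiber of characteristic zero. We make no claim about families over $\F_p$, and we give no effective bound on the excluded primes.

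\section{Contracted curves and the Lefschetz (1,1)-theorem}

\subsection{Background}\label{scn:background}
By \emph{shrinking $S$} we mean enlarging $A$ to another finitely generated subring of $\C$. Any finite collection of varieties, morphisms and coherent sheaves extends over some $S$. After shrinking, the usual properties (smoothness, normality, irreducibility, birationality, codimensions, relative ampleness, reflexivity) hold on all geometric fibers if they hold over $\C$; see \cite[\S\S8--9]{EGAIV}. Note that $\Spec\C$ is itself a geometric point of $S$. Resolutions are taken to be projective.

We use the following facts.

\smallskip
\noindent
{\bf (P)} \emph{Picard schemes} \cite[XII 1.2; XIII 4.6, 4.7]{SGA6}. A line bundle on a proper scheme over an algebraically closed field is numerically trivial if and only if some positive power is algebraically equivalent to zero. If $F\to T$ is proper and $T$ is integral and noetherian, then over a dense open subset of $T$ these line bundles are parametrized by a group scheme $\Pic^\tau_{F/T}$ of finite type. The Lie algebra of its fiber at $t$ is $H^1(F_t,\O_{F_t})$.

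\smallskip
\noindent
{\bf (E)} \emph{\'Etale cohomology} \cite[Arcata; Finitude]{SGA45}. Let $f$ be a morphism of schemes of finite type over $S$, and take finite coefficients of order invertible on $S$. The sheaves $R^if_*$ are constructible and, after shrinking $S$, commute with base change on $S$. If $f$ is proper, their stalks are the cohomology groups of the fibers, and if $f$ is also smooth they are locally constant. The statements for proper $f$ hold with $\Q_\ell$-coefficients as well. Over $\C$, \'etale cohomology agrees with singular cohomology.

\smallskip
\noindent
{\bf (T)} \emph{K3 surfaces.} For $p\ge5$, a K3 surface over $\overline{\F}_p$ has even Picard number. This follows from the Tate conjecture for these surfaces \cite{Cha13,Mad15}; see \cite[Chapter 17]{Huy16}.

\begin{lem}\label{lem:spread}
Let $\mathcal G$ be a constructible sheaf, with finite or $\Q_\ell$-coefficients, on a model $\cX$ of $X$. If its stalks at all closed points of $X$ vanish, then $\mathcal G=0$ after shrinking $S$.
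\end{lem}

\begin{proof}
The set of points with nonzero stalk is constructible. Its preimage in $X$ contains no closed point, so is empty. By Chevalley's theorem, its image in $S$ lies in a proper closed subset.
\end{proof}

\subsection{Cohomology classes on the fibers}\label{scn:hodge}
In this subsection and the next, $f\colon Y\to Z$ is a projective morphism of complex varieties with $Y$ smooth and $R^2f_*\O_Y=0$. Fix a smooth projective compactification $Y\subset\overline Y$. Choose curves $C_1,\dots,C_r$ contracted by $f$ whose classes form a basis of the subspace of $H_2(\overline Y,\Q)$ spanned by all contracted curves. The next lemma is a variant of the arguments in \cite[\S12.1]{KM92}.

\begin{lem}\label{lem:hodge}
(i) There are line bundles $L_1,\dots,L_r$ on $\overline Y$ and an integer $d>0$ with $L_i\cdot C_j=d\,\delta_{ij}$.

\noindent
(ii) If $\alpha\in H^2(\overline Y,\Q)$ satisfies $\alpha\cdot C_j=0$ for all $j$, then $\alpha$ restricts to zero in $H^2(F,\Q)$ for every closed fiber $F$ of $f$.
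\end{lem}

\begin{proof}
Evaluation on the $C_j$ is a surjective morphism $H^2(\overline Y,\Q)\to\Q(-1)^r$ of polarizable Hodge structures, so it splits. The image of a splitting consists of Hodge classes, and (i) follows from the Lefschetz $(1,1)$-theorem.

For (ii), the exponential sequence gives an exact sequence of sheaves in the analytic topology
\begin{equation}\label{eqn:exp}
R^1f_*\O_Y\longrightarrow R^1f_*\O_Y^*\longrightarrow R^2f_*\Z\longrightarrow R^2f_*\O_Y=0 .
\end{equation}
Thus every class in $H^2(F,\Z)$ is the Chern class of a holomorphic line bundle defined near $F$. By GAGA, a positive multiple of $\alpha|_F$ equals $c_1(M)$ for an algebraic line bundle $M$ on $F$. By the choice of the $C_j$, the class $\alpha$ vanishes on every contracted curve, so $M$ is numerically trivial. By (P), $c_1(M)$ is torsion.
\end{proof}

\subsection{Passing to the reductions}
Spread out $f$, $\overline Y$, the $L_j$ and the $C_j$. We may assume that $g\colon\overline\cY\to S$ is smooth and projective, and that each $C_j$ extends to a flat family of curves contracted by $f\colon\cY\to\cZ$.

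\begin{prop}\label{prop:numerical}
For almost all $s$ and every $L\in\Pic(Y_s)$, the line bundle
$$
M:=L^{d}\otimes\bigotimes_{j=1}^r L_{j,s}^{-(L\cdot C_{j,s})}
$$
is numerically trivial over $Z_s$. Consequently $\rho(Y_s/Z_s)=r=\rho(Y/Z)$.
\end{prop}

\begin{proof}
Invert a prime $\ell$ on $S$. The sheaf $\mathcal H=R^2g_*\Q_\ell(1)$ is lisse, and hence so is the kernel $\mathcal K$ of the morphism $\mathcal H\to\Q_\ell^r$ given by the degrees on the families $C_j$.

Let $h\colon\cZ\to S$ be the structure map. The morphism $\cY\to\overline\cY\times_S\cZ$ of proper $\cZ$-schemes induces a morphism of constructible sheaves
$$
\varphi\colon h^*\mathcal K\hookrightarrow h^*\mathcal H\longrightarrow R^2f_*\Q_\ell(1),
$$
which on stalks is restriction to the fibers of $f$. By Lemma \ref{lem:hodge}(ii), $\varphi$ vanishes at every closed point of $Z$. Applying Lemma \ref{lem:spread} to its image, we may assume that $\varphi=0$. This is the only shrinking needed, and it does not depend on $L$.

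Since $\overline Y_s$ is smooth, $M$ extends to a line bundle on $\overline Y_s$. The extension has degree zero on each $C_{j,s}$, so its Chern class lies in $\mathcal K_s$. This class therefore restricts to zero on every fiber of $f_s$, and $M$ has degree zero on every contracted curve.

It follows that the $L_{j,s}$ span $N^1(Y_s/Z_s)$. They are independent because $L_{i,s}\cdot C_{j,s}=d\,\delta_{ij}$. The case $s=\Spec\C$ gives $\rho(Y/Z)=r$.
\end{proof}

\section{Descent of line bundles and the \texorpdfstring{$\Q$}{Q}-factoriality defect}

Throughout this section $X$ satisfies \eqref{star}, and $\mu\colon Y\to X$ is a resolution whose exceptional prime divisors $E_i$ are smooth. We choose the model so that each $X_s$ is normal, each $\mu_s$ is a resolution, and the $E_{i,s}$ are smooth and are exactly its exceptional prime divisors.

\subsection{A uniform descent theorem}
Over $\C$, a line bundle on $Y$ that is numerically trivial over $X$ has a power that descends to $X$; see \cite[Proposition 12.1.4]{KM92}. We need this on all reductions at once. The proof uses the classical method of comparing line bundles on the infinitesimal neighborhoods of a fiber, with constants made uniform by generic flatness.

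\begin{prop}\label{prop:descent}
There is an integer $e>0$ such that the following holds for almost all $s$. Let $x\in X_s$ be a closed point, let $B$ be $\O_{X_s,x}$ or its henselization, and put $Y_B=Y_s\times_{X_s}\Spec B$. If $L\in\Pic(Y_B)$ is numerically trivial on the closed fiber, then $L^e$ is trivial.

In particular, if $L\in\Pic(Y_s)$ is numerically trivial over $X_s$, then $L^e\in\mu_s^*\Pic(X_s)$.
\end{prop}

\begin{proof}
The last assertion follows from the first, since $\mu_{s*}\O_{Y_s}=\O_{X_s}$.

A pair $(s,x)$ is a geometric point of $\cX$. Let $T\subset\cX$ be an integral locally closed subscheme dominating $S$. It suffices to find an exponent that works for all geometric points of a dense open subset of $T$. Indeed, by noetherian induction $\cX$ is then covered by finitely many such subsets, together with finitely many subschemes that do not dominate $S$. We remove the latter by shrinking $S$, and multiply the exponents.

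We may assume that $\cX$ and $T$ are affine. Let $I$ be the ideal of the tautological section of $\cX\times_ST\to T$. Put $Y_T=\cY\times_ST$ and $\I=I\cdot\O_{Y_T}$, and let $F_n\subset Y_T$ be defined by $\I^n$. Each $F_n$ is projective over $T$.

\smallskip
\noindent
\emph{Step 1. Uniform vanishing.}
The modules
$$
M^i=\bigoplus_{n\ge0}H^i(Y_T,\I^n)
$$
are finitely generated over the Rees algebra $\bigoplus_n I^n$ by \cite[3.3.2]{EGAIII}, and they vanish for large $i$. By generic flatness, after shrinking $T$ we may assume that $\O_{Y_T}$, $\bigoplus_n\I^n/\I^{n+1}$ and all the $M^i$ are flat over $T$. Then $\I^n$ is flat over $T$, and its restriction to the fiber over $(s,x)$ is $\mathfrak m_x^n\O_{Y_s}$. Its \v Cech complex is a bounded complex of flat modules with flat cohomology, so its cohomology commutes with base change on $T$.

For $i=1,2$, the module $H^i(Y_T,\O_{Y_T})$ is flat over $T$ and vanishes at the generic point by \eqref{star}, so it is zero. Choose $c\ge1$ such that $M^1$ and $M^2$ are generated in degrees at most $c$. We claim that the natural map
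\begin{equation}\label{eqn:shift}
H^i(\I^{n+c})\longrightarrow H^i(\I^n)\quad\text{is zero for } i=1,2 \text{ and } n\ge0 .
\end{equation}
Indeed, the source is spanned by products $am$, with $m\in H^i(\I^k)$, $k\le c$, and $a\in I^{n+c-k}\subset I^n$. The image of $am$ is the image of $m$ under the composition
$$
H^i(\I^k)\longrightarrow H^i(\O_{Y_T})\overset{a}{\longrightarrow}H^i(\I^n),
$$
whose middle term vanishes.

We deduce that the following two maps are zero:
\begin{align}
H^1(\O_{F_{n+c}})&\longrightarrow H^1(\O_{F_n}) &&(n\ge1),\label{eqn:lie}\\
H^1(\I^{n}/\I^{n+c+1})&\longrightarrow H^1(\I^{n-c}/\I^{n+1}) &&(n\ge c).\label{eqn:step}
\end{align}
A class in the image of \eqref{eqn:lie} has zero coboundary in $H^2(\I^n)$ by \eqref{eqn:shift}, so it lifts to $H^1(\O_{Y_T})=0$. The map \eqref{eqn:step} factors through $H^1(\I^n/\I^{n+1})$. The image of a class in this group has zero coboundary in $H^2(\I^{n+1})$, so it lifts to $H^1(\I^n)$, and the lift dies in $H^1(\I^{n-c})$. By base change, the same reasoning applies on every fiber over $T$.

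\smallskip
\noindent
\emph{Step 2. Triviality on a fixed thickening.}
Put $n_0=2c+1$. By (P), after shrinking $T$, restriction is a homomorphism
$$
u\colon\Pic^\tau_{F_{n_0+c}/T}\longrightarrow\Pic^\tau_{F_{n_0}/T}
$$
of group schemes of finite type. At the generic point of $T$ its differential vanishes, by \eqref{eqn:lie}. That point has characteristic zero, so $u$ kills the identity component there. As the component group is finite, $e\cdot u=0$ on the generic fiber for some $e>0$. Shrinking $T$ once more, we have $e\cdot u=0$ everywhere.

Now fix a geometric point $(s,x)$ of $T$, and keep the notation $\I$ and $F_n$ for the fibers over it. If $L$ is as in the statement, we have shown that $M=L^e$ is trivial on $F_{n_0}$.

\smallskip
\noindent
\emph{Step 3. Triviality on all thickenings.}
Suppose that $M$ is trivial on $F_n$, with $n\ge n_0$. The ideals $\I^n/\I^{n+c+1}$ and $\I^{n-c}/\I^{n+1}$ have square zero, since $n\ge2c+1$. Hence $a\mapsto1+a$ gives a commutative diagram
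$$
\begin{array}{ccc}
H^1(\I^n/\I^{n+c+1})&\longrightarrow&\Pic(F_{n+c+1})\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^1(\I^{n-c}/\I^{n+1})&\longrightarrow&\Pic(F_{n+1}).
\end{array}
$$
The image of the top row is the kernel of restriction to $F_n$, so it contains the class of $M$. The left column is zero by \eqref{eqn:step}. Thus $M$ is trivial on $F_{n+1}$, and by induction on every $F_n$.

The spaces $H^0(F_n,M)$ are finite dimensional, so they satisfy the Mittag-Leffler condition. By the theorem on formal functions, the image of $H^0(Y_B,M)$ in $H^0(F_1,M)$ equals the image of $H^0(F_n,M)$ for large $n$. It therefore contains a nowhere vanishing section. A lift of this section vanishes nowhere on $Y_B$, because $Y_B$ is proper over the local ring $B$.
\end{proof}

\subsection{The global defect}\label{scn:proofA}
Pushing forward divisors gives an isomorphism
\begin{equation}\label{eqn:W}
\Pic(Y)\big/\big(\mu^*\Pic(X)+\textstyle\sum_i\Z E_i\big)\simeq W(X),
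\end{equation}
and likewise for each $s$. If $L\in\Pic(Y)$ has zero Chern class in $H^2(Y,\Z)$, then \eqref{eqn:exp} and $R^1\mu_*\O_Y=0$ show that $L$ is trivial analytically locally on $X$. By GAGA, $\mu_*L$ is then a line bundle whose pullback is $L$. Hence $W(X)$ is a subquotient of $H^2(Y,\Z)$, and is finitely generated.

Choose finitely many line bundles on $Y$ that generate $W(X)$, including the $\O_Y(E_i)$ and the $L_j$ of Lemma \ref{lem:hodge} for $f=\mu$. The relations among them in $W(X)$ are generated by finitely many isomorphisms of the form $L\simeq\mu^*M\otimes\O_Y(\sum a_iE_i)$. Spreading out the bundles and the isomorphisms defines $\spe\colon W(X)\to W(X_s)$. Two sets of choices give the same map for almost all $s$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L\in\Pic(Y_s)$. The line bundle $M$ of Proposition \ref{prop:numerical} is numerically trivial over $X_s$, so $M^e$ descends to $X_s$ by Proposition \ref{prop:descent}. In $W(X_s)$ this reads
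$$
de\,[L]=e\sum_j(L\cdot C_{j,s})\,\spe[L_j].
$$
Thus $N=de$ kills the cokernel of $\spe$.

Next suppose that $\spe[L]=0$, where $L$ is a product of powers of the chosen bundles. By \eqref{eqn:W}, after twisting $L$ by exceptional divisors we may assume that $L_s\in\mu_s^*\Pic(X_s)$. Then $L\cdot C_j=L_s\cdot C_{j,s}=0$ for all $j$. So $L$ is numerically trivial over $X$, and $[L]$ is torsion by Proposition \ref{prop:descent} for $s=\Spec\C$.

It remains to treat the finitely many nonzero torsion classes $[D]\in W(X)$. For each of them, the reflexive sheaf $\O_X(D)$ has a fiber of dimension at least two at some closed point. Spread out the sheaf and the point. For almost all $s$, the resulting sheaf on $X_s$ is reflexive of rank one and represents $\spe[D]$. By semicontinuity it still has a fiber of dimension at least two, so $\spe[D]\neq0$. Hence $\spe$ is injective.

Part (i) follows by tensoring with $\Q$. For (ii), the torsion subgroup of $W(X_s)$ is killed by $N\cdot|W(X)_{\rm tors}|$.
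\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
By (E), the $\ell$-adic Betti numbers of almost all $X_s$ are the Betti numbers of $X$. Now combine Theorem \ref{thm:main}(i) with the formula $\sigma(X)=b_{2n-2}(X)-b_2(X)$ of \cite[Theorem A]{PP25}.
\end{proof}

\subsection{The local defect}
We first establish a form of the Lefschetz $(1,1)$-theorem for the fibers of $\mu_s$. Fix a prime $\ell$ invertible on $S$.

\begin{prop}\label{prop:local11}
For almost all $s$ and every closed point $x\in X_s$, with $B=\O^h_{X_s,x}$ and $F=\mu_s^{-1}(x)$, the Chern class map
$$
\Pic(Y_B)\otimes\Q_\ell\longrightarrow H^2(F,\Q_\ell(1))
$$
is an isomorphism.
\end{prop}

\begin{proof}
Let $M_1,\dots,M_k$ be line bundles that are independent in $\Pic(Y_B)\otimes\Q$. By Proposition \ref{prop:descent} they are numerically independent on $F$, so there are curves $\Gamma_1,\dots,\Gamma_k\subset F$ with $\det(M_i\cdot\Gamma_j)\ne0$. Their Chern classes are then independent over $\Q_\ell$. This proves injectivity.

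For surjectivity, we first work over $\C$. By \eqref{eqn:exp}, $H^2(F,\Q)$ is spanned by Chern classes of holomorphic line bundles defined near $F$. By GAGA and Grothendieck's existence theorem, such a bundle defines a line bundle on $Y\times_X\Spec\widehat\O_{X,x}$. By Artin approximation \cite{Art69}, there are an \'etale neighborhood $v\colon V\to X$ of $x$ and a line bundle $M$ on $Y\times_XV$ with the same restriction to $F$.

Each pair $(V,M)$ defines a morphism $v_!\Q_\ell\to R^2\mu_*\Q_\ell(1)$, and we have just seen that these morphisms are jointly surjective at closed points. Constructible $\Q_\ell$-sheaves satisfy the ascending chain condition, so finitely many pairs suffice. Spread these out, and apply Lemma \ref{lem:spread} to the cokernel of the resulting morphism on $\cX$. After shrinking $S$, every stalk of $R^2\mu_*\Q_\ell(1)$ is spanned by Chern classes of line bundles defined \'etale locally on $\cX$, as required.
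\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The group $\Cl(B)$ is the quotient of $\Pic(Y_B)$ by the classes of the exceptional prime divisors of $Y_B\to\Spec B$. These are the connected components of the regular schemes $E_{i,s}\times_{X_s}\Spec B$. As $B$ is henselian, they correspond to the connected components of the $E_{i,s}\cap F$. Their Chern classes therefore span the image of the stalk at $x$ of the Gysin morphism
$$
\gamma\colon\bigoplus_i(\mu|_{\mathcal E_i})_*\Q_\ell\longrightarrow R^2\mu_*\Q_\ell(1)
$$
on $\cX$, where $\mathcal E_i$ is the model of $E_i$. By Proposition \ref{prop:local11},
$$
\sigma^h(X_s;x)=\dim(\operatorname{coker}\gamma)_x ,
$$
which is a constructible function on $\cX$. The set where it is nonzero is constructible, so its image in $S$ either contains or misses a dense open subset. This gives the last assertion.
\end{proof}

\section{Factoriality of the reductions}

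\subsection{Torsion-free local class groups}

\begin{proof}[Proof of Theorem \ref{thm:factorial}(i)]
Since $W(X)=0$, Theorem \ref{thm:main} shows that almost all $W(X_s)$ are killed by $N$. Invert $N$ on $S$, write $\boldsymbol\mu_N$ for the sheaf of $N$-th roots of unity, and let $j\colon\mathcal U\hookrightarrow\cX$ be the smooth locus over $S$.

Let $x\in X_s$ be a closed point and $B=\O^h_{X_s,x}$. The regular locus of $\Spec B$ has Picard group $\Cl(B)$, and its group of units is $B^*$, which is $N$-divisible. The Kummer sequence therefore gives
$$
(R^1j_{s*}\boldsymbol\mu_N)_x\simeq\Cl(B)[N].
$$
By hypothesis these groups vanish for $s=\Spec\C$. By (E) and Lemma \ref{lem:spread}, they vanish for almost all $s$. For such $s$, every Weil divisor on $X_s$ has $N$-torsion class in each $\Cl(B)$, and so is principal on $\Spec B$. By faithfully flat descent it is Cartier.
\end{proof}

\subsection{A factorial surface with non-factorial reductions}
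We construct a singular K3 surface whose local class groups detect all cohomology classes modulo $3$ that do not come from divisors. Any jump in the Picard number then produces a Weil divisor that is not Cartier.

Let $R=E_6^{\oplus3}$, with $E_6$ negative definite, and let $U$ be the hyperbolic plane. Consider the even lattices
$$
P=\Z h\oplus R\quad(h^2=2),\qquad T=U(3)\oplus\langle6\rangle,
$$
of signatures $(1,18)$ and $(2,1)$.

\begin{lem}\label{lem:lattice}
There is a primitive embedding of $P$ in the K3 lattice $\Lambda$ with orthogonal complement $T$. Moreover, the map $\Lambda\to R^*$ given by the intersection form induces an isomorphism
$$
\Lambda/(P+3\Lambda)\simeq R^*/R .
$$
\end{lem}

\begin{proof}
Both lattices have discriminant group $\Z/2\oplus(\Z/3)^3$. On the generator of order two, the discriminant forms $q_P$ and $q_T$ take the values $\frac12$ and $\frac32$ in $\Q/2\Z$. On the $3$-parts they are
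$$
\tfrac23(x^2+y^2+z^2)\qquad\text{and}\qquad\tfrac23(ab+c^2).
$$
The forms $x^2+y^2+z^2$ and $-ab-c^2$ over $\F_3$ are nondegenerate and have the same discriminant, so they are isomorphic. Hence $q_P\simeq-q_T$. Gluing along such an isomorphism gives an even unimodular overlattice of $P\oplus T$ in which both summands are primitive \cite[\S1.6]{Nik79}. It has signature $(3,19)$, so it is $\Lambda$.

As $R$ is primitive and $\Lambda$ is unimodular, the map $\Lambda\to R^*/R\simeq(\Z/3)^3$ is surjective. It kills $P$ and $3\Lambda$. Since $\Lambda/P$ is free of rank three, $\Lambda/(P+3\Lambda)$ also has order $27$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factorial}(ii)]
We use standard facts on K3 surfaces from \cite{Huy16}. By the surjectivity of the period map, a very general period in $T\otimes\C$ gives a projective K3 surface $Y$ with $H^2(Y,\Z)=\Lambda$ and $\Pic(Y)=P$. After a change of sign and reflections in $(-2)$-classes, we may assume that $h$ is nef.

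A nef and big class on a K3 surface is base point free unless it has degree one on an elliptic curve. Since $h\cdot P=2\Z$, the system $|h|$ is base point free. Let $\mu\colon Y\to X$ be the Stein factorization of the map it defines. It contracts exactly the $(-2)$-curves orthogonal to $h$, and these form a basis of simple roots of $R$. Thus $X$ has three singular points, of type $E_6$, and $\Cl(X)=P/R$ is generated by $h$. As $h$ is Cartier on $X$, the surface $X$ is factorial.

Spread out $\mu$, the exceptional curves and $h$, and invert $6$. Let $s$ lie over a closed point of $S$. By (E), there is an isomorphism
$$
H^2(Y_s,\boldsymbol\mu_3)\simeq\Lambda/3\Lambda
$$
compatible with intersection forms and with the classes in $P$. By the Kummer sequence, $\Pic(Y_s)/3$ embeds in this group. By (T) it has dimension at least $20$, whereas $P/3P$ has dimension $19$. So there is a divisor $D$ on $Y_s$ whose class in $\Lambda/(P+3\Lambda)$ is nonzero.

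Intersection with $D$ defines an element $\lambda\in R^*$. Since $3R^*\subset R$, the class of $\lambda$ in $R^*/R$ is determined by the intersection numbers modulo $3$. By Lemma \ref{lem:lattice}, this class is nonzero. If $\mu_{s*}D$ were Cartier, then $D-\mu_s^*\mu_{s*}D$ would be an integral combination of exceptional curves representing $\lambda$, so $\lambda$ would lie in $R$. Hence $X_s$ is not factorial at one of its three singular points.

Finally, remove from $X$ a member of $|h|$ that avoids the singular points. The complement is affine and has trivial class group, so its coordinate ring is a unique factorization domain. Almost all of its reductions contain the three singular points of $X_s$.
\end{proof}

\section{Further applications and examples}

\subsection{The Minimal Model Program}

\begin{proof}[Proof of Theorem \ref{thm:picard}]
Let $\mu\colon Y'\to Y$ be a resolution. By \eqref{star} and the Leray spectral sequence, $R^2(f\circ\mu)_*\O_{Y'}=0$. Proposition \ref{prop:numerical} therefore applies to both $\mu$ and $f\circ\mu$, and for almost all $s$ we get
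$$
\rho(Y'_s/Y_s)=\rho(Y'/Y)\qquad\text{and}\qquad\rho(Y'_s/Z_s)=\rho(Y'/Z).
$$
Consider the complex
$$
0\longrightarrow N^1(Y_s/Z_s)\longrightarrow N^1(Y'_s/Z_s)\longrightarrow N^1(Y'_s/Y_s)\longrightarrow0 .
$$
It is exact on the right by definition, and on the left because every complete curve in $Y_s$ is the image of one in $Y'_s$. For almost all $s$, including $\Spec\C$, it is exact in the middle by Proposition \ref{prop:descent}. The theorem follows by taking dimensions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mmp}]
Each $X_i$ has rational singularities \cite[Theorem 5.22]{KM98}, so almost all of its reductions are $\Q$-factorial by Theorem \ref{thm:main}. Let $f_i\colon X_i\to Z_i$ be one of the extremal contractions involved, including the final one in the case of a Mori fiber space. Relative Kawamata--Viehweg vanishing gives $R^2f_{i*}\O_{X_i}=0$. By Theorem \ref{thm:picard}, $\rho(X_{i,s}/Z_{i,s})=1$ for almost all $s$.

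The remaining conditions concern finitely many given divisors and morphisms, and so spread out. They are the discrepancies on a log resolution, the equalities $f_{i*}\O_{X_i}=\O_{Z_i}$, the dimensions of the exceptional loci, the relative ampleness of $\pm(K_{X_i}+\Delta_i)$, and, for a good minimal model, the semiampleness of $K_{X_m}+\Delta_m$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{scn:sharp}
If $X$ is the affine cone over a smooth projectively normal variety $V$ with hyperplane class $H$, then $W(X)=\Pic(V)/\Z H$. For the blow-up $\mu\colon Y\to X$ of the vertex, we have
$$
R^i\mu_*\O_Y=\bigoplus_{k\ge0}H^i(V,\O_V(kH)).
$$
Two familiar cones, both log canonical, show that each vanishing in \eqref{star} is needed in Theorem \ref{thm:main}.

\begin{ex}
Let $V$ be a quartic surface with $\Pic(V)=\Z H$. Then $R^1\mu_*\O_Y=0$ and $R^2\mu_*\O_Y\ne0$. The cone $X$ is factorial. By (T), almost none of its reductions over $\overline{\F}_p$ is $\Q$-factorial.
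\end{ex}

\begin{ex}
Let $V$ be a plane cubic. Then $R^1\mu_*\O_Y\neq0$ and $R^2\mu_*\O_Y=0$, and $\sigma(X)$ is infinite. Every point of an elliptic curve over $\overline{\F}_p$ is torsion, so almost all reductions of $X$ over $\overline{\F}_p$ are $\Q$-factorial.
\end{ex}

\end{document}
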